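\documentclass[oneside,final,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\PHL}{\mathbb{P}^{r,t}_{HL}}

\title[A short proof of the KPZ and Airy limits]{A short proof of the KPZ and Airy limits of Hall-Littlewood random plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov proved that the boundary of the base of a large Hall-Littlewood random plane partition has GUE Tracy-Widom fluctuations when the parameter $t$ is fixed, and the fluctuations of the narrow wedge solution of the KPZ equation when $t$ tends to $1$ at a critical rate. We give one short proof of both theorems. It also covers the central slice, which was excluded in the original statements.

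For the algebra, we read a refined Cauchy identity as a ratio of Gram determinants in the Hardy space and pass to the orthogonal complement. This gives a Fredholm determinant built from the coefficients of one Blaschke product. The analysis is a single estimate for those coefficients.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Preface}\label{preface}

Vuleti\'c \cite{Vul} introduced a deformation, with a parameter $t$, of the measure that gives a plane partition $\pi$ the weight $r^{|\pi|}$. At $t=0$ this measure is a Schur process \cite{OR}, and its edge fluctuations were found by Ferrari and Spohn \cite{FS}. For $t\in(0,1)$, Dimitrov \cite{Dim} showed that as $r\to1^-$ the boundary of the base of $\pi$ still has GUE Tracy-Widom fluctuations. He also showed that if $1-t$ is of order $(1-r)^{1/3}$, one sees instead the solution of the Kardar-Parisi-Zhang (KPZ) equation. The purpose of this paper is to give a simpler proof of these two theorems.

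The proof in \cite{Dim} uses the method of Macdonald processes \cite{BC}. Moments are written as nested contour integrals, expanded into residues, and resummed by a Mellin-Barnes integral and analytic continuation. The resulting Fredholm determinant is then analyzed on separate contours in the two regimes.

The shortest earlier route that we know is due to Borodin \cite{Bor}. He observed that a certain average over a Macdonald measure does not depend on the parameter $q$. This allows one to replace the Hall-Littlewood measure by a Schur measure, and he pointed out that it accounts for Dimitrov's Tracy-Widom theorem. To finish from there one needs Okounkov's theorem \cite{Ok} that Schur measures are determinantal, followed by the edge asymptotics of the double contour integral for the correlation kernel. In the KPZ regime one must moreover control a multiplicative functional of the whole point process; see \cite{BO} for this step in the case of the exclusion process. A related route, through periodic Schur measures, is developed in \cite{IMS}.

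Our proof starts from the identity that underlies Borodin's observation, but it uses no Schur measure, no point process and no double contour integral. It rests on two remarks.
\begin{enumerate}
\item The identity expresses the $t$-Laplace transform of the length of a diagonal slice through the determinant of a diagonal operator, compressed to the span of the functions $1/(1+x_iz)$ in the Hardy space. The orthogonal complement of this span has the explicit orthonormal basis $B,zB,z^2B,\dots$, where $B$ is a Blaschke product. A one-line factorization moves the determinant to the complement.
\item The operator so obtained is $G^*G$, and each entry of $G$ is a Taylor coefficient of $B$ times an elementary factor. Dominated convergence for the entries of $G$ therefore gives both limits at once, and it needs only a bound on one circle.
\end{enumerate}
Nothing proved in \cite{Dim} or in the literature on Schur measures is used. We quote only textbook facts (Section \ref{general}) and the standard description of the two limit laws (Section \ref{mainresults}).

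\subsection{The measure $\PHL$}

A \emph{plane partition} is an array $\pi=(\pi_{i,j})_{i,j\ge1}$ of non-negative integers which decreases weakly along rows and columns and has a finite sum $|\pi|$. Its \emph{boxes} are the positions with a positive entry. The \emph{level} of a box $(i,j)$ is the least $h\ge1$ with $\pi_{i+h,j+h}\ne\pi_{i,j}$. A \emph{border component} is a maximal edge-connected set of boxes that have the same entry and the same level. For $r,t\in(0,1)$ set
\[
A_\pi(t)=\prod_{\text{border components }C}\bigl(1-t^{\operatorname{level}(C)}\bigr),
\qquad \PHL(\pi)\propto r^{|\pi|}A_\pi(t).
\]
This is the measure of \cite{Vul,Dim}. There the level is defined by leaving the connected component of equal entries, which is the same thing, because $\pi_{i,j}=\pi_{i+1,j+1}$ forces $\pi_{i,j+1}=\pi_{i,j}$. The weights are summable since $0<A_\pi(t)\le1$.

For $d\in\mathbb Z$, the entries $\pi_{i,i+d}$ form a partition $\lambda(d)$, called the $d$-th \emph{diagonal slice}. We write $\lambda_1'(d)$ for its number of non-zero parts.

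\subsection{Main results}\label{mainresults}

For $r\in(0,1)$ and $\tau\in\mathbb R$ put
\begin{equation}\label{scaling}
N=\frac1{1-r},\qquad a=e^{-|\tau|/2},\qquad \chi=\left[\frac{a}{(1+a)^2}\right]^{-1/3},\qquad L=\lambda_1'(\lfloor\tau N\rfloor).
\end{equation}
For $\tau\ne0$ the next two statements are Theorems 1.3 and 1.4 of \cite{Dim}. The limit laws are recalled after them.

\begin{theorem}\label{TW}
Fix $t\in(0,1)$. For all $\tau,s\in\mathbb R$,
\[
\lim_{r\to1^-}\PHL\left(\frac{L-2N\log(1+a)}{\chi^{-1}N^{1/3}}\le s\right)=F_{GUE}(s).
\]
\end{theorem}

\begin{theorem}\label{KPZ}
Fix $T>0$ and $\tau\in\mathbb R$, and let $t$ depend on $r$ through $-\log t=\chi(T/2)^{1/3}N^{-1/3}$. For all $s\in\mathbb R$,
\[
\lim_{r\to1^-}\PHL\left(\frac{L-2N\log(1+a)}{\chi^{-1}N^{1/3}(T/2)^{-1/3}}+\log\bigl(\chi^{-1}N^{1/3}(T/2)^{-1/3}\bigr)\le s\right)=F_{CDRP}(s).
\]
\end{theorem}

\begin{remark}
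The constant in \eqref{scaling} is the one used in the proofs of \cite{Dim}. It equals $[4\cosh^2(\tau/4)]^{1/3}$; the hyperbolic form given in the arXiv version of that paper contains a misprint.
\end{remark}

\begin{definition}
For $\kappa\in(0,\infty)$ let $f_\kappa(v)=(1+e^{-\kappa v})^{-1}$, and let $f_\infty(v)=\mathbf 1_{v>0}$. For $\kappa\in(0,\infty]$ and $s\in\mathbb R$ define $D_\kappa(s)=\det(I-K_{\kappa,s})_{L^2(\mathbb R_+)}$, where
\[
K_{\kappa,s}(\eta,\eta')=\int_{\mathbb R}f_\kappa(\xi-s)\Ai(\xi+\eta)\Ai(\xi+\eta')\,d\xi .
\]
\end{definition}

The kernel $K_{\infty,s}$ is the Airy kernel shifted by $s$. Thus $D_\infty=F_{GUE}$ is the GUE Tracy-Widom distribution function \cite{TW}, which is continuous.

Next let $\mathcal Z$ solve the stochastic heat equation $\partial_T\mathcal Z=\frac12\partial_X^2\mathcal Z+\mathcal Z\dot{\mathcal W}$, with space-time white noise $\dot{\mathcal W}$ and $\mathcal Z(0,\cdot)=\delta_0$. The variable $\mathcal Z(T,0)$ is almost surely positive \cite{Mue} and has a density \cite[Theorem 1.1]{CHN}. The function $\mathcal F=\log\mathcal Z$ is the narrow wedge solution of the KPZ equation, also known as the free energy of the continuum directed random polymer (CDRP). We set $F_{CDRP}(s)=\mathbb P(\mathcal F(T,0)+T/24\le s)$, which is therefore continuous. As in \cite{Dim}, we recognize this law by the formula of \cite{ACQ}, in the form given in \cite[Theorem 1.10]{BCF}:
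\begin{equation}\label{ACQ}
\mathbb E\exp\bigl(-e^{\mathcal F(T,0)+T/24-\kappa s}\bigr)=D_\kappa(s),\qquad \kappa=(T/2)^{1/3},\quad s\in\mathbb R.
\end{equation}

\subsection{Discussion and extensions}

Both theorems follow from Corollary \ref{generallimit}. It treats Hall-Littlewood measures with two equal sets of distinct variables in $(0,1)$, and its only hypothesis on the variables is that the natural scale of fluctuations tends to infinity. In particular, the variables may approach $1$, which is why $\tau=0$ needs no special treatment. The corollary also covers every $t=t(r)$ between the two regimes above; see Remark \ref{between}.

Several ingredients are known, although we prove them here. Lemma \ref{slice} goes back to Vuleti\'c \cite{Vul}, and the reduction to one slice is used in \cite{Dim}. Lemma \ref{eigen} is the case $q=0$ of Macdonald's eigenrelation \cite[Chapter VI, \S4]{Mac}. Proposition \ref{refined} and its derivation from that relation are due to Kirillov and Noumi \cite{KN} and Warnaar \cite{War}; see also \cite{BWZ}.

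The factorization in Proposition \ref{fredholm} is an instance of Jacobi's complementary minor identity. That identity has been applied to Toeplitz determinants in \cite{BW,Pet}, and B\"ottcher \cite{Bot} applied it to Toeplitz operators compressed to the same subspaces that appear here. The determinant we obtain can also be derived by combining \cite{Bor} with \cite{Ok}, and kernels of this type appear in \cite{BB,IMS}. Reducing an edge limit to the Airy asymptotics of one sequence is familiar from the Plancherel measure \cite{BOO,Joh}. The function of Section \ref{estimates} is studied in \cite{Dim}, and the passage from $t$-Laplace transforms to distributions follows \cite{BC,Dim}. Our contribution is the direct path from Proposition \ref{refined} to both limits.

\subsection{Outline}

Section \ref{general} fixes notation and finds the law of a slice. Section \ref{finite} derives the Fredholm determinant. Section \ref{asymptotics} takes its limit and proves Theorems \ref{TW} and \ref{KPZ}. The one estimate needed there is proved in Section \ref{estimates}.

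\section{General definitions}\label{general}

\subsection{Hall-Littlewood polynomials}

For a partition $\lambda$, let $|\lambda|$ be the sum of its parts, $\ell(\lambda)=\lambda_1'$ the number of non-zero parts, and $m_c(\lambda)$ the number of parts equal to $c\ge1$. We write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. In that case $|m_c(\lambda)-m_c(\mu)|\le1$ for all $c\geq 1$. We also use $(u;t)_m=\prod_{j=0}^{m-1}(1-ut^j)$, with $m=\infty$ allowed, and $[m]!=(t;t)_m/(1-t)^m$.

The following facts are in \cite[Chapter III, \S\S1, 2, 4, 5]{Mac}. For $X=(x_1,\dots,x_n)$ and $\ell(\lambda)\le n$, the Hall-Littlewood polynomial $P_\lambda$ is given by
\begin{equation}\label{defP}
[n-\ell(\lambda)]!\prod_{c\ge1}[m_c(\lambda)]!\cdot P_\lambda(X)=\sum_{w\in S_n}w\Bigl(x_1^{\lambda_1}\cdots x_n^{\lambda_n}\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Bigr),
\end{equation}
and $P_\lambda(X)=0$ if $\ell(\lambda)>n$. It is symmetric and homogeneous of degree $|\lambda|$, it is unchanged if a variable equal to $0$ is deleted, and $P_\varnothing=1$. With $Q_\lambda=\prod_{c\geq 1}(t;t)_{m_c(\lambda)}\cdot P_\lambda$ one has the Cauchy identity
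\begin{equation}\label{cauchy}
\sum_\lambda P_\lambda(X)Q_\lambda(Y)=\Pi(X;Y):=\prod_{i,j}\frac{1-tx_iy_j}{1-x_iy_j},
\end{equation}
which holds formally and also for variables in $[0,1)$. The skew polynomials satisfy the branching rule $P_{\lambda/\mu}(X,Y)=\sum_\nu P_{\lambda/\nu}(X)P_{\nu/\mu}(Y)$, with $P_{\lambda/\varnothing}=P_\lambda$, and the same is true for $Q$. In one variable they vanish unless $\mu\prec\lambda$, and then
\begin{equation}\label{onevar}
Q_{\lambda/\mu}(z)=\psi(\mu,\lambda)\,z^{|\lambda|-|\mu|},\qquad P_{\lambda/\mu}(z)=\psi(\lambda,\mu)\,z^{|\lambda|-|\mu|},
\end{equation}
where
\[
\psi(\mu,\nu)=\prod_{c\ge1:\ m_c(\nu)=m_c(\mu)+1}\bigl(1-t^{m_c(\nu)}\bigr).
\]
Comparing the coefficients of $P_\lambda(X')$ in $\Pi(X,X';Y)=\Pi(X;Y)\Pi(X';Y)$ gives
\begin{equation}\label{skewcauchy}
\sum_\nu P_{\nu/\lambda}(X)Q_\nu(Y)=\Pi(X;Y)Q_\lambda(Y).
\end{equation}

\begin{definition}
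For distinct $x_1,\dots,x_n\in(0,1)$, the \emph{Hall-Littlewood measure} is
\[
\mathbb P_X(\lambda)=P_\lambda(X)Q_\lambda(X)/\Pi(X;X).
\]
We write $\mathbb E_X$ for its expectation and $\ell$ for the random variable $\ell(\lambda)\le n$.
\end{definition}

\subsection{The slices of $\PHL$ as Hall-Littlewood measures}

\begin{lemma}\label{slice}
Let $d\ge0$ and $n\ge1$, and let $\Omega_n$ be the event that $\pi$ has at most $n$ non-zero rows and at most $n+d$ non-zero columns. Conditionally on $\Omega_n$, the slice $\lambda(d)$ has the law $\mathbb P_X$ with $x_i=r^{i+(d-1)/2}$, $1\le i\le n$.
\end{lemma}

\begin{proof}
Taking slices is a bijection from $\Omega_n$ to the set of sequences
\[
\varnothing=\lambda(-n)\prec\cdots\prec\lambda(0)\succ\cdots\succ\lambda(n+d)=\varnothing .
\]
Fix $c,h\ge1$. Diagonal $j$ contains a box of entry $c$ and level $h$ exactly when $m_c(\lambda(j))\ge h$. That box is the translate by $(1-h,1-h)$ of the last box on diagonal $j$ of the Young diagram $\{\pi\ge c\}$. The last boxes of a Young diagram on two consecutive diagonals share an edge. Hence the border components of entry $c$ and level $h$ correspond to the maximal intervals in $\{j:m_c(\lambda(j))\ge h\}$. Since $m_c$ changes by at most $1$ at each step, these intervals begin exactly at the $j$ with $m_c(\lambda(j))=h=m_c(\lambda(j-1))+1$. Therefore
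\[
A_\pi(t)=\prod_j\psi(\lambda(j-1),\lambda(j)).
\]

Put $z_j=r^{j-1/2}$. By \eqref{onevar} and $|\pi|=\sum_j|\lambda(j)|$,
\[
r^{|\pi|}A_\pi(t)=\prod_{j=1}^{n}Q_{\lambda(1-j)/\lambda(-j)}(z_j)\prod_{j=1}^{n+d}P_{\lambda(j-1)/\lambda(j)}(z_j).
\]
By the branching rule, the total weight of the sequences with $\lambda(d)=\lambda$ is
\[
\sum_\nu Q_\nu(z_1,\dots,z_n)\,P_{\nu/\lambda}(z_1,\dots,z_d)\,P_\lambda(z_{d+1},\dots,z_{d+n}).
\]
By \eqref{skewcauchy} this is a constant multiple of $Q_\lambda(z_1,\dots,z_n)P_\lambda(r^dz_1,\dots,r^dz_n)$, which equals $P_\lambda(X)Q_\lambda(X)$ by homogeneity.
\end{proof}

\subsection{Background on Fredholm determinants}\label{background}

We use the following from \cite[Chapters 2 and 3]{Sim}. For a trace class operator $K$, the determinant $\det(I+K)$ is the product of $1+z$ over the eigenvalues $z$ of $K$. It is multiplicative, it is continuous in the trace norm, and $\det(I+KC)=\det(I+CK)$ for bounded $C$. If $G\to G_\infty$ in the Hilbert-Schmidt norm, which for integral operators is the $L^2$ norm of the kernel, then $G^*G\to G_\infty^*G_\infty$ in the trace norm.

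\section{Finite length formulas}\label{finite}

In this section $t\in(0,1)$ and distinct $x_1,\dots,x_n\in(0,1)$ are fixed.

\subsection{An observable of Hall-Littlewood measures}

Let $\Delta(X)=\prod_{i<j}(x_i-x_j)$. For $U\subset\{1,\dots,n\}$, let $X_{U,c}$ be obtained from $X$ by multiplying each $x_i$ with $i\in U$ by $c$.

\begin{lemma}\label{eigen}
If $\ell=\ell(\lambda)\le n$, then for all $u$
\[
\sum_Uu^{|U|}\,\frac{\Delta(X_{U,t})}{\Delta(X)}\,P_\lambda(X_{U,0})=(-u;t)_{n-\ell}\,P_\lambda(X).
\]
\end{lemma}

\begin{proof}
The terms with $|U|>n-\ell$ vanish. Fix $m\le n-\ell$, and group the permutations in \eqref{defP} by the set $U=w(\{n-m+1,\dots,n\})$. The sum over the orderings of $U$ is \eqref{defP} for the empty partition in $m$ variables. The sum over the orderings of its complement is \eqref{defP} for $\lambda$ in $n-m$ variables. After cancelling $\prod_c[m_c(\lambda)]!$ we get
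\[
[n-\ell]!\,P_\lambda(X)=[m]!\,[n-m-\ell]!\sum_{|U|=m}P_\lambda(X_{U,0})\prod_{i\notin U,\ j\in U}\frac{x_i-tx_j}{x_i-x_j}.
\]
The last product is $t^{-\binom m2}\Delta(X_{U,t})/\Delta(X)$. The lemma now follows from the $t$-binomial theorem
\[
\sum_{m=0}^{n-\ell}\frac{[n-\ell]!}{[m]!\,[n-m-\ell]!}\,t^{\binom m2}u^m=(-u;t)_{n-\ell}.\qedhere
\]
\end{proof}

\begin{proposition}\label{refined}
For all $u$,
\begin{equation}\label{ratio}
\mathbb E_X\bigl[(-u;t)_{n-\ell}\bigr]=\det\left[\frac1{1-x_ix_j}+\frac u{1-tx_ix_j}\right]_{i,j=1}^n\bigg/\det\left[\frac1{1-x_ix_j}\right]_{i,j=1}^n .
\end{equation}
\end{proposition}

\begin{proof}
Let $Y=(y_1,\dots,y_n)$ be a second copy of $X$. Multiply the identity of Lemma \ref{eigen} by $Q_\lambda(Y)/\Pi(X;Y)$ and sum over $\lambda$. By \eqref{cauchy}, the left side of \eqref{ratio} equals
\[
\sum_Uu^{|U|}\,\frac{\Delta(X_{U,t})}{\Delta(X)}\prod_{i\in U}\prod_{j=1}^n\frac{1-x_iy_j}{1-tx_iy_j}=\sum_Uu^{|U|}\,\frac{C(X_{U,t};Y)}{C(X;Y)},
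\]
where
\[
C(X;Y)=\frac{\Delta(X)\Delta(Y)}{\prod_{i,j}(1-x_iy_j)}=\det\left[\frac1{1-x_iy_j}\right]_{i,j=1}^n
\]
is Cauchy's determinant. The sum $\sum_Uu^{|U|}C(X_{U,t};Y)$ is the expansion of the numerator in \eqref{ratio} by linearity in each row.
\end{proof}

\subsection{A Fredholm determinant formula for the $t$-Laplace transform}

Define real numbers $J_j$, $j\in\mathbb Z$, by the Laurent expansion
\begin{equation}\label{defJ}
\Psi(z):=\prod_{i=1}^n\frac{1+x_iz}{1+x_i/z}=\sum_{j\in\mathbb Z}J_jz^j,\qquad |z|>\max_ix_i .
\end{equation}
Note that $J_j=0$ for $j>n$.

\begin{proposition}\label{fredholm}
For every $\beta\in\mathbb R$,
\[
\mathbb E_X\left[\frac1{(-t^{\beta-\ell};t)_\infty}\right]=\det(I-K_\beta)_{\ell^2(\mathbb Z_{\ge0})},\qquad\text{where}\quad K_\beta(k,k')=\sum_{j\in\mathbb Z}\frac{J_{j+k}J_{j+k'}}{1+t^{j-\beta}} .
\]
\end{proposition}

\begin{proof}
Let $H^2$ be the Hardy space of the unit disc, with its orthonormal basis $1,z,z^2,\dots$, and let $R$ be the trace class operator $Rz^m=t^mz^m$. Put $e_i(z)=1/(1+x_iz)$. Then $\langle g,e_i\rangle=g(-x_i)$ for $g\in H^2$, so
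\[
\langle e_j,e_i\rangle=\frac1{1-x_ix_j},\qquad\langle Re_j,e_i\rangle=\frac1{1-tx_ix_j}.
\]
Let $E$ be the orthogonal projection onto the span $V$ of $e_1,\dots,e_n$, and take $u=t^{\beta-n}>0$. The right side of \eqref{ratio} is the determinant of the operator $E(I+uR)$ on $V$. Hence
\begin{equation}\label{compress}
\mathbb E_X\bigl[(-u;t)_{n-\ell}\bigr]=\det(I+uERE)=\det(I+uRE).
\end{equation}

The space $V^\perp$ consists of the functions that vanish at $-x_1,\dots,-x_n$. These are the multiples in $H^2$ of the Blaschke product
\[
B(z)=\prod_{i=1}^n\frac{z+x_i}{1+x_iz}=z^n\Psi(1/z).
\]
Since $|B|=1$ on the unit circle, multiplication by $B$ is an isometry of $H^2$ onto $V^\perp$. Denoting it by the same letter, we have $E=I-BB^*$. With $W=uR(I+uR)^{-1}$ this gives
\[
I+uRE=(I+uR)(I-WBB^*).
\]
Take determinants, use $\det(I+uR)=(-u;t)_\infty$, and divide \eqref{compress} by this number:
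\[
\mathbb E_X\left[\frac1{(-ut^{n-\ell};t)_\infty}\right]=\det(I-WBB^*)=\det(I-B^*WB).
\]
Finally, $z^kB(z)=\sum_{j\le n}J_{j+k}z^{n-j}$ and $Wz^{n-j}=(1+t^{j-\beta})^{-1}z^{n-j}$. So $K_\beta$ is the matrix of $B^*WB$ in the basis $(z^k)_{k\geq 0}$.
\end{proof}

\section{GUE and CDRP asymptotics}\label{asymptotics}

We now consider a sequence of pairs $(X,t)$, in which $n$ may also vary, and we omit the index of the sequence. Put
\begin{equation}\label{params}
\epsilon=-\log t,\qquad M=\sum_{i=1}^n\frac{2x_i}{1+x_i},\qquad\sigma^3=\sum_{i=1}^n\gamma(x_i),\qquad\text{where}\quad\gamma(x)=\frac{x(1-x)}{(1+x)^3}.
\end{equation}
Our standing assumption is that
\begin{equation}\label{regime}
\sigma\to\infty\qquad\text{and}\qquad\epsilon\sigma\to\kappa\in(0,\infty].
\end{equation}

\subsection{Convergence of the $t$-Laplace transform and proof of Theorems \ref{TW} and \ref{KPZ}}

The following result is proved in Section \ref{proofmain}.

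\begin{theorem}\label{main}
Assume \eqref{regime}. If $(\beta-M)/\sigma\to s\in\mathbb R$, then $\det(I-K_\beta)\to D_\kappa(s)$.
\end{theorem}

\begin{corollary}\label{generallimit}
Assume \eqref{regime}, and let $H=\epsilon(\ell-M)-\log(1-t)$ under $\mathbb P_X$.
\begin{enumerate}
\item[(a)] If $\kappa=\infty$, then $H/(\epsilon\sigma)$ converges in distribution to the law $F_{GUE}$.
\item[(b)] If $\kappa=(T/2)^{1/3}<\infty$, then $H$ converges in distribution to $\mathcal F(T,0)+T/24$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $v\ge0$ let $\varphi_t(v)=1/(-(1-t)v;t)_\infty$. The numbers $(1-t)t^jv$, $j\ge0$, have sum $v$, and their squares have sum at most $(1-t)v^2$. Hence
\begin{equation}\label{phi}
e^{-v}\le\varphi_t(v)\le\min\Bigl(\frac1{1+v},\ e^{-v+(1-t)v^2}\Bigr).
\end{equation}
Proposition \ref{fredholm} reads $\mathbb E_X[\varphi_t(e^{H-\epsilon(\beta-M)})]=\det(I-K_\beta)$.

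(a) Put $Z=H/(\epsilon\sigma)$ and $\beta=M+\sigma s$. By Theorem \ref{main}, $\mathbb E_X[\varphi_t(e^{\epsilon\sigma(Z-s)})]\to F_{GUE}(s)$. For any $\delta>0$, \eqref{phi} gives
\[
\exp(-e^{-\epsilon\sigma\delta})\,\mathbb P_X(Z\le s-\delta)\le\mathbb E_X\bigl[\varphi_t(e^{\epsilon\sigma(Z-s)})\bigr]\le\mathbb P_X(Z\le s+\delta)+e^{-\epsilon\sigma\delta}.
\]
Since $\epsilon\sigma\to\infty$ and $F_{GUE}$ is continuous, the claim follows.

(b) Here $t\to1$, so \eqref{phi} shows that $\varphi_t(v)\to e^{-v}$ uniformly on $[0,\infty)$. Theorem \ref{main} with $\beta=M+\kappa s/\epsilon$ therefore gives $\mathbb E_X\exp(-e^{H-\kappa s})\to D_\kappa(s)$ for every $s$. By \eqref{ACQ} and the continuity theorem for Laplace transforms, $e^H$ converges in distribution to $e^{\mathcal F(T,0)+T/24}$. The limit is almost surely positive, so we may take logarithms.
\end{proof}

\begin{proof}[Proof of Theorems \ref{TW} and \ref{KPZ}]
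Let $r\to1^-$ along a sequence and put $d=|\lfloor\tau N\rfloor|$. Transposing $\pi$ preserves $\PHL$, so $L$ has the law of $\lambda_1'(d)$. For each $r$, choose $n$ so large that $r^n\le1/N$ and $\PHL(\Omega_n)\ge1-1/N$. By Lemma \ref{slice}, the law of $L$ is within total variation distance $1/N$ of the law of $\ell$ under $\mathbb P_X$, where $x_i=r^{i+(d-1)/2}$. It thus suffices to prove the theorems with $\ell$ in place of $L$.

Put $x_{n+1}=rx_n$. We have $x_1=a+O(1/N)$, $x_{n+1}\le1/N$, and $x_i-x_{i+1}=x_i/N$. For $g\in C^1[0,1]$, comparing a Riemann sum with its integral gives
\[
\sum_{i=1}^nx_ig(x_i)=N\sum_{i=1}^n(x_i-x_{i+1})g(x_i)=N\int_0^ag(x)\,dx+O(1).
\]
Taking $g(x)=2/(1+x)$ and $g(x)=(1-x)/(1+x)^3$, we find
\[
M=2N\log(1+a)+O(1),\qquad\sigma^3=\frac{Na}{(1+a)^2}+O(1)=N\chi^{-3}+O(1).
\]

If $t$ is fixed, then \eqref{regime} holds with $\kappa=\infty$, and
\[
\frac H{\epsilon\sigma}=\frac{\ell-2N\log(1+a)+O(1)}{(1+o(1))\,\chi^{-1}N^{1/3}}.
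\]
Corollary \ref{generallimit}(a) gives Theorem \ref{TW}.

If $\epsilon=\chi(T/2)^{1/3}N^{-1/3}$, then \eqref{regime} holds with $\kappa=(T/2)^{1/3}$. Since $(1-t)/\epsilon\to1$,
\[
H=\epsilon\bigl(\ell-2N\log(1+a)\bigr)+\log(1/\epsilon)+o(1).
\]
Corollary \ref{generallimit}(b) gives Theorem \ref{KPZ}. In both cases the error terms are deterministic and the limiting distribution function is continuous, so the convergence holds at every $s$.
\end{proof}

\begin{remark}\label{between}
The same proof applies to any $t=t(r)\in(0,1)$ with $\epsilon N^{1/3}\to\infty$. It shows that Theorem \ref{TW} remains true once $\epsilon^{-1}\log(1-t)$ is added to the centering $2N\log(1+a)$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

We need one lemma, whose proof is in Section \ref{estimates}.

\begin{lemma}\label{airy}
Write $\xi_j=(j-M)/\sigma$.
\begin{enumerate}
\item[(i)] For each $\rho>0$ there is a constant $C_\rho$ such that $|\sigma J_j|\le C_\rho e^{-\rho\xi_j}$ for all $j\in\mathbb Z$ whenever $\sigma\ge\rho$.
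\item[(ii)] If $\sigma\to\infty$ and $j$ varies so that $\xi_j\to\xi\in\mathbb R$, then $\sigma J_j\to\Ai(\xi)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Step 1.} For $(\xi,\eta)\in\mathbb R\times\mathbb R_+$ put $j=\lfloor M+\sigma\xi\rfloor$ and $k=\lfloor\sigma\eta\rfloor$, and define
\[
G(\xi,\eta)=\frac{\sigma J_{j+k}}{(1+t^{j-\beta})^{1/2}},\qquad G_\infty(\xi,\eta)=f_\kappa(\xi-s)^{1/2}\Ai(\xi+\eta).
\]
We regard these as kernels of operators from $L^2(\mathbb R_+)$ to $L^2(\mathbb R)$. Then $G_\infty^*G_\infty=K_{\kappa,s}$, while $G^*G$ has the kernel $\sigma K_\beta(\lfloor\sigma\eta\rfloor,\lfloor\sigma\eta'\rfloor)$. So $G^*G$ acts by the matrix $K_\beta$ on the orthonormal functions $\sqrt\sigma\,\mathbf 1_{[k/\sigma,(k+1)/\sigma)}$, $k\geq 0$, and by zero on their orthogonal complement. Thus $\det(I-K_\beta)=\det(I-G^*G)$. By Section \ref{background} it suffices to show that $G\to G_\infty$ in $L^2(\mathbb R\times\mathbb R_+)$.

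\medskip
\noindent\textbf{Step 2.} Uniformly in $\xi$ and $\eta$, we have $\xi_{j+k}=\xi+\eta+o(1)$ and
\[
(1+t^{j-\beta})^{-1}=f_{\epsilon\sigma}\bigl(\xi-s+o(1)\bigr).
\]
By Lemma \ref{airy}(ii), $G(\xi,\eta)\to G_\infty(\xi,\eta)$ whenever $\xi\ne s$. Now fix $\rho>0$ with $4\rho<\kappa$. Eventually $\epsilon\sigma\ge4\rho$, and then $f_{\epsilon\sigma}(v)\le\min(1,e^{4\rho v})$ for all $v$. By Lemma \ref{airy}(i), there is a constant $C$ such that eventually
\[
|G(\xi,\eta)|\le C\min(1,e^{2\rho\xi})\,e^{-\rho(\xi+\eta)}=Ce^{-\rho|\xi|-\rho\eta}.
\]
This bound is square integrable, and dominated convergence finishes the proof. \qed

\section{The function $\Psi$}\label{estimates}

It remains to prove Lemma \ref{airy}. Let $\Phi(z)=e^{-Mz/\sigma}\Psi(e^{z/\sigma})$, and suppose that $0<\rho\le\sigma$. Computing the coefficients in \eqref{defJ} on the circle of radius $e^{\rho/\sigma}$ gives
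\begin{equation}\label{integral}
\sigma J_j=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\Phi(\rho+\iota\omega)\,e^{-(\rho+\iota\omega)\xi_j}\,d\omega,\qquad\iota=\sqrt{-1}.
\end{equation}
We find the limit of $\Phi$ and then bound it. In both computations we write $p(c)=4c/(1+c)^2$, which lies in $(0,1]$ for $c>0$ and equals $1$ only at $c=1$.

\subsection{Expansion near the origin}

Let $x\in(0,1)$ and $|\zeta|\le1$. Then $\operatorname{Re}e^{\pm\zeta}>0$, so the principal logarithms below are analytic, and
\begin{align*}
\frac d{d\zeta}\Bigl[\log(1+xe^\zeta)-\log(1+xe^{-\zeta})\Bigr]&=1-\frac{1-x^2}{(1+x)^2+4x\sinh^2(\zeta/2)}\\
&=\frac{2x}{1+x}+\gamma(x)\,\frac{4\sinh^2(\zeta/2)}{1+p(x)\sinh^2(\zeta/2)}.
\end{align*}
Since $|\sinh^2(\zeta/2)|\le\sinh^2(1/2)<0.3$, the last fraction is $\zeta^2+O(|\zeta|^4)$ with an absolute constant. Sum over $x=x_1,\dots,x_n$ and integrate from $0$ to $\zeta=z/\sigma$. By \eqref{params},
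\begin{equation}\label{taylor}
\Phi(z)=\exp\bigl(z^3/3+O(|z|^5/\sigma^2)\bigr)\qquad\text{for }|z|\le\sigma,
\end{equation}
again with an absolute constant.

\subsection{A Gaussian bound on the circle}

Let $\delta=\rho/\sigma\le1$, $|\theta|\le\pi$ and $b=\sin^2(\theta/2)$, so that $b\ge\theta^2/\pi^2$. For $c>0$ we have $|1+ce^{\pm\iota\theta}|^2=(1+c)^2(1-p(c)b)$. For $x\in(0,1)$, the numbers $p_\pm=p(xe^{\pm\delta})$ satisfy
\[
p_+-p_-=\frac{8x(1-x^2)\sinh\delta}{(1+xe^\delta)^2(1+xe^{-\delta})^2}=\frac{8\gamma(x)\sinh\delta}{\bigl(1+p(x)\sinh^2(\delta/2)\bigr)^2}\ge4\delta\gamma(x).
\]
Therefore
\[
\left|\frac{1+xe^{\delta+\iota\theta}}{1+xe^{-\delta-\iota\theta}}\right|^2\bigg/\left(\frac{1+xe^\delta}{1+xe^{-\delta}}\right)^2=\frac{1-p_+b}{1-p_-b}\le1-(p_+-p_-)b\le e^{-4\delta\gamma(x)\theta^2/\pi^2}.
\]
Take the product over $x=x_1,\dots,x_n$ and put $\theta=\omega/\sigma$. This gives
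\begin{equation}\label{gauss}
|\Phi(\rho+\iota\omega)|\le\Phi(\rho)\,e^{-2\rho\omega^2/\pi^2}\qquad\text{for }|\omega|\le\pi\sigma .
\end{equation}

\subsection{Proof of Lemma \ref{airy}}

By \eqref{taylor}, $\Phi(\rho)$ is bounded by a constant that depends only on $\rho$. Inserting \eqref{gauss} into \eqref{integral} proves (i). For (ii), fix any $\rho>0$. By \eqref{taylor}, \eqref{gauss} and dominated convergence, the right side of \eqref{integral} tends to
\[
\frac1{2\pi\iota}\int_{\rho-\iota\infty}^{\rho+\iota\infty}e^{z^3/3-\xi z}\,dz=\Ai(\xi).
\]
This proves the lemma, and with it Theorems \ref{TW} and \ref{KPZ}. \qed

\end{document}
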